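\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\HMb}{\overline{\mathit{HM}}}
\newcommand{\HCb}{\overline{\mathit{HC}}{}^{\infty}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremint}{Theorem}
\theoremstyle{definition}
\newtheorem*{definitionint}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monopoles, extended cup homology, and derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin and Miller Eismeier that the integral monopole Floer homology $\HMb_*$ of a three-manifold with a torsion spin$^c$ structure is its extended cup homology. Like them, we start from Kronheimer and Mrowka's description of $\HMb_*$ as the homology of a torus twisted by a $3$-cocycle.

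We move this cocycle into an exterior algebra by a gauge transformation, which we never compute. Differentiating the gauge equation gives a recursion for the resulting element, and the insertion powers solve this recursion. The only higher cochain operation needed is Steenrod's cup-one product with a single cocycle.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{The integral formula for $\HMb_*$.}
Let $Y$ be a closed, connected, oriented three-manifold and $\mathfrak s$ a torsion spin$^c$ structure. Kronheimer and Mrowka \cite{KM} showed that the relatively graded $\Z[U,U^{-1}]$-module $\HMb_*(Y,\mathfrak s)$, where $U$ has degree $-2$, is determined by the triple cup product $\cup^3_Y$ on $H^1(Y;\Z)$. They also showed that its rational version is computed by contraction with $\cup^3_Y$. The homology of this contraction is the cup homology studied by Mark \cite{Mar}, and Lidman \cite{Lid} proved the corresponding statement for Heegaard Floer homology over $\mathbb F_2$. The integral formula is due to Lin and Miller Eismeier \cite{LME}. It involves correction terms, which we now recall.

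Fix a basis of $H^1(Y;\Z)$ and let $\Lambda$ be the exterior algebra over $\Z$ on the dual basis $e^1,\dots,e^n$. For $I=\{i_1<\dots<i_k\}$ put $e^I=e^{i_1}\cdots e^{i_k}$. A nonempty set $\cT$ of three-element subsets of $\{1,\dots,n\}$ is \emph{$1$-regular} if its members can be listed as $I_1,\dots,I_m$ so that, for $k\ge2$, the triple $I_k$ meets $I_1\cup\dots\cup I_{k-1}$ in a single point $v_k$. Start with the word $e^{I_1}$, replace the letter $e^{v_k}$ by the word $e^{I_k}$ for $k=2,\dots,m$ in turn, and multiply by $(-1)^{m-1}$. The result $e^{\cT}\in\Lambda^{2m+1}$ does not depend on the listing (see Section \ref{sec:trees}). The \emph{insertion powers} of $a=\sum_I a_Ie^I\in\Lambda^3$ are
\[
a^{\circ m}=\sum_{\substack{\cT\ 1\text{-regular}\\ |\cT|=m}}a_{\cT}\,e^{\cT},
\qquad\text{where } a_{\cT}=\prod_{I\in\cT}a_I .
\]
Thus $a^{\circ1}=a$, and for instance $(e^{123}+e^{345})^{\circ2}=-e^{12345}$. For $b\in\Lambda$, the contraction $\iota_b$ on $\Lambda^*H^1(Y;\Z)$ is the transpose of left multiplication by $b$.

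\begin{definitionint}[\cite{LME}]
Put $a=\cup^3_Y\in\Lambda^3$. The \emph{extended cup homology} $\HCb_*(Y)$ is the homology of $\Lambda^*H^1(Y;\Z)\otimes\Z[U,U^{-1}]$ under the differential $\sum_{m\ge1}\iota_{a^{\circ m}}U^{-m}$.
\end{definitionint}

Our purpose is to give a short proof of the main theorem of \cite{LME}.

\begin{theoremint}[Lin--Miller Eismeier]\label{thm:main}
For every torsion spin$^c$ structure $\mathfrak s$ and every basis of $H^1(Y;\Z)$, there is an isomorphism $\HMb_*(Y,\mathfrak s)\cong\HCb_*(Y)$ of relatively $\Z$-graded $\Z[U,U^{-1}]$-modules.
\end{theoremint}

\textbf{Twisted cohomology of a torus.}
The gauge theory is contained in a result of \cite{KM}, stated below as Theorem \ref{thm:KM}. It expresses $\HMb_*$ as the simplicial homology of a torus, twisted by a $3$-cocycle $\xi$ pulled back from $S^3$. The difficulty is to compute this twisted homology. Over $\Z$, and for spaces other than tori, it is not even determined by the class of $\xi$ \cite[Section 2]{LME}. Theorem \ref{thm:main} will follow by duality from the next statement, in which $\xi$ and the $a^{\circ m}$ act by left multiplication.

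\begin{theoremint}\label{thm:torus}
Let $X$ be a finite $\Delta$-complex homotopy equivalent to the $n$-torus, and identify $H^*(X;\Z)$ with $\Lambda$ using a basis of $H^1(X;\Z)$. Let $\xi\in C^3(X;\Z)$ be a cocycle with $\xi\cup_1\xi=0$, and let $a\in\Lambda^3$ be its class. Then $\xi^2=0$, and there is an isomorphism of $\Z/2$-graded groups
\[
H\big(C^*(X;\Z),\,d+\xi\big)\cong H\big(\Lambda,\,a+a^{\circ2}+a^{\circ3}+\cdots\big).
\]
\end{theoremint}

The argument in \cite{LME}, which is the only earlier proof we know, transfers $\xi$ to an odd element $K\in\Lambda$ and identifies $K$ by means of characteristic classes. These classes are built from a product on the bar construction of a Hirsch algebra. One must therefore construct a doubly infinite family of operations $E_{p,q}$ on simplicial and on cubical cochains, compare the two families, and evaluate all the $E_{1,q}$ on a cube.

\medskip
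\textbf{Differentiating a gauge transformation.}
We keep the transfer and replace the identification of $K$. We place $C^*(X;\Z)$ and $\Lambda$ inside one dg-algebra $(B,D)$, a Koszul complex on the cochains of the universal cover. There the transfer is a single equation
\[
Dg+Kg-g\xi=0 ,
\]
with $g$ invertible. Each grading of $B$ defines a derivation, which we can apply to this equation. Counting occurrences of $e^i$ computes $ge^ig^{-1}$ up to a boundary, and counting the total degree does the same for $g\xi g^{-1}$. One more derivation, the cup-one product with $\xi$, shows that $\xi$ may be replaced here by the cubic polynomial $a$ in the $e^i$. Since conjugation is multiplicative, we obtain
\begin{equation}\label{eq:rec}\tag{$*$}
\sum_{m\ge1}m\,K_{2m+1}=\sum_I a_I\,e^I\prod_{i\in I}(1-\partial_iK).
\end{equation}
Here $K_p$ is the component of $K$ of degree $p$, and $\partial_i$ is the odd derivation of $\Lambda$ with $\partial_ie^j=\delta_{ij}$. Equation \eqref{eq:rec} determines $K$. The sum of the insertion powers satisfies it, as one sees by removing one triple from a $1$-regular set.

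\medskip
\textbf{Sources.}
The plan of transferring $\xi$ to $\Lambda$, and the use of the fact that $\Lambda$ is torsion-free, come from \cite{LME}. The decomposition of $1$-regular sets in Section \ref{sec:trees} also appears in \cite[Section 5.2]{LME}. Transfer by successive approximation is standard in deformation theory; compare \cite{GM} and \cite[Section 1.2]{LME}. The product on $B$ is the graded form of the product on Koszul complexes in \cite[Lemma 7.5]{BMS}. Lemma \ref{lem:P} is a special case of formulas of Steenrod \cite{Ste} and Hirsch \cite{Hir}, and exponentials of cup-one products go back to Kraines \cite{Kra}. What is new here is the derivation of \eqref{eq:rec} from the gauge equation. Apart from Theorem \ref{thm:KM} and textbook algebraic topology, everything we use is proved below.

\section{Twisting elements in dg-algebras}\label{sec:twist}

Cochains have integer coefficients unless others are indicated. Twisted complexes are graded by $\Z/2$, and their elements may be inhomogeneous for the $\Z$-grading. For odd $x$ we write $[x,b]=xb-(-1)^{|b|}bx$.

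\subsection{Perturbations and gauge transformations}

\begin{lemma}\label{lem:perturb}
Let $(M,d)$ be a cochain complex supported in finitely many degrees, and let $M'\subset M$ be a subcomplex whose inclusion is a quasi-isomorphism. Let $L$ be a sum of operators of odd degrees at least $3$, with $L(M')\subset M'$ and $(d+L)^2=0$. Then the inclusion is also a quasi-isomorphism for $d+L$.
\end{lemma}

\begin{proof}
Let $z$ be a $(d+L)$-cocycle in $M/M'$. Its component of lowest degree is a $d$-cocycle, so it equals $dw$ for some homogeneous $w$. Subtracting $(d+L)w$ from $z$ raises the lowest degree, and after finitely many steps we reach zero. Thus $(M/M',d+L)$ is acyclic.
\end{proof}

Let $(B,D)$ be a unital dg-algebra. An odd element $x$ is \emph{twisting} if $Dx+x^2=0$. In that case $D+x$ and $D_x=D+[x,\cdot\,]$ are differentials, and $D_x$ is a derivation. Given twisting elements $x$ and $y$, put
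\begin{equation}\label{eq:delta}
\delta b=Db+yb-(-1)^{|b|}bx .
\end{equation}
Then $\delta^2b=(Dy+y^2)b-b(Dx+x^2)=0$. A \emph{gauge transformation} from $x$ to $y$ is an invertible even element $g$ with $\delta g=0$.

\begin{lemma}\label{lem:gauge}
Let $g$ be a gauge transformation from $x$ to $y$. Then left multiplication by $g$ is an isomorphism $(B,D+x)\to(B,D+y)$. Moreover, for all $b\in B$,
\[
(\delta b)\,g^{-1}=D_y(bg^{-1}),\qquad g\,(D_xb)\,g^{-1}=D_y(gbg^{-1}).
\]
\end{lemma}

\begin{proof}
The Leibniz rule and the equation $Dg=gx-yg$ give
\[
(D+y)(gb)=g(D+x)b,\qquad \delta(bg)=(D_yb)g,\qquad \delta(gb)=gD_xb .
\]
The three assertions follow.
\end{proof}

\subsection{The cup-one derivation}
Let $\xi$ be a $3$-cocycle on a $\Delta$-complex. We name the faces of a simplex by their vertices, in increasing order. For a $p$-cochain $c$, define $Pc=c\cup_1\xi$ by
\begin{equation}\label{eq:P}
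(Pc)(v_0,\dots,v_{p+2})=\sum_{j=0}^{p-1}c(v_0,\dots,v_j,v_{j+3},\dots,v_{p+2})\;\xi(v_j,v_{j+1},v_{j+2},v_{j+3}).
\end{equation}

\begin{lemma}\label{lem:P}
The operator $P$ is a derivation of degree $2$ for the cup product, and $Pd-dP=[\xi,\cdot\,]$. In particular, $P\xi=0$ implies $\xi^2=0$.
\end{lemma}

\begin{proof}
In the formula for $P(cc')$, the terms with $j<|c|$ add up to $(Pc)c'$ and the others to $c\,(Pc')$. So $P$ is a derivation. Hence $R=Pd-dP-[\xi,\cdot\,]$ is an odd derivation, and it anticommutes with $d$ because $d\xi=0$. If $c$ is a $0$-cochain, then $Pc=0$ and
\[
(Pdc)(v_0,\dots,v_3)=\big(c(v_3)-c(v_0)\big)\,\xi(v_0,\dots,v_3)=[\xi,c](v_0,\dots,v_3),
\]
so $Rc=0$.

It suffices to prove $R=0$ after pulling back to a standard simplex. There the $0$-cochains generate all cochains as a dg-algebra. Indeed, if $\chi_v$ is the indicator of the vertex $v$, then $\chi_u\,d\chi_v$ is the indicator of the edge $(u,v)$, and the indicator of any higher face is the product of the indicators of its consecutive edges. Thus $R=0$. Finally, if $P\xi=0$ then $2\xi^2=[\xi,\xi]=(Pd-dP)\xi=0$.
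\end{proof}

\section{A recursion for the insertion powers}\label{sec:trees}

If $v\in I$ and $|I|=3$, then $e^I=e^v\,\partial_ve^I$, and $\partial_ve^I$ is central in $\Lambda$. Replacing the letter $e^v$ by the word $e^I$ therefore amounts to multiplying by $\partial_ve^I$. So the definition in the introduction reads
\begin{equation}\label{eq:rootI}
e^{\cT}=e^{I_1}\prod_{k=2}^m\big(-\partial_{v_k}e^{I_k}\big).
\end{equation}

Call the elements of $\bigcup_{I\in\cT}I$ the \emph{points} of $\cT$, and form the bipartite graph joining each triple of $\cT$ to its three points. The set $\cT$ is $1$-regular exactly when this graph is a tree; given a tree, one lists the triples by their distance from any one of them. For a point $v$ of $\cT$ and $J\in\cT$, let $v(J)$ be the point of $J$ nearest to $v$ in the tree. Then
\begin{equation}\label{eq:rootv}
e^{\cT}=-e^v\prod_{J\in\cT}\big(-\partial_{v(J)}e^J\big).
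\end{equation}
Indeed, for $v\in I_1$ this is \eqref{eq:rootI}. If we move $v$ to another point $w$ of a triple $I\ni v$, then only the leading letter and the factor for $I$ change, and $e^v\partial_ve^I=e^I=e^w\partial_we^I$. So the right side of \eqref{eq:rootv} is independent of $v$. This also shows that $e^{\cT}$ is independent of the listing.

\begin{prop}\label{prop:rec}
For $a\in\Lambda^3$, the unique solution $K\in\Lambda^3\oplus\Lambda^5\oplus\cdots$ of \eqref{eq:rec} is $K=\sum_{m\ge1}a^{\circ m}$.
\end{prop}

\begin{proof}
In degree $2m+1$, the right side of \eqref{eq:rec} involves only $a$ and the $K_p$ with $p\le 2m-1$. Since $\Lambda$ is torsion-free, there is at most one solution.

Now let $K=\sum_m a^{\circ m}$. By \eqref{eq:rootv},
\[
1-\partial_iK=\sum_{\cT_i}\ \prod_{J\in\cT_i}\big(-a_J\,\partial_{i(J)}e^J\big),
\]
where $\cT_i$ is either empty or a $1$-regular set having $i$ as a point. The summand is a multiple of the monomial on the set $V_i$ of points of $\cT_i$ other than $i$. Expand the right side of \eqref{eq:rec} as a sum over $I$ and $(\cT_i)_{i\in I}$. A term vanishes unless $I$ and the three sets $V_i$ are pairwise disjoint. When they are, $\cT=\{I\}\cup\bigcup_{i\in I}\cT_i$ is $1$-regular, and the term equals $a_{\cT}e^{\cT}$ by \eqref{eq:rootI}. Every $1$-regular $\cT$ with a marked triple $I$ arises exactly once, because the $\cT_i$ are the three branches left when $I$ is deleted from the tree. The total is therefore $\sum_{\cT}|\cT|\,a_{\cT}e^{\cT}=\sum_m m\,a^{\circ m}$.
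\end{proof}

\section{Twisting elements on the torus}\label{sec:torus}

In this section we prove Theorem \ref{thm:torus}, and $X$, $\xi$, $a$ are as in its statement. By Lemma \ref{lem:P} we have $\xi^2=0$.

\subsection{A Koszul algebra}
Let $\widetilde X$ be the universal cover of $X$, which is contractible, and let $C=C^*(\widetilde X)$ be its algebra of simplicial cochains, with no condition on supports. Let $t_1,\dots,t_n$ be the basis of the deck group $H_1(X)\cong\Z^n$ dual to $e^1,\dots,e^n$. It acts on $C$ by the dg-algebra automorphisms $(t_ic)(\sigma)=c(t_i^{-1}\sigma)$. The invariants form the subalgebra $A=C^*(X)$.

Give $B=\Lambda\otimes C$ the associative product
\[
(e^Ic)(e^Jc')=(-1)^{|c||J|}\,e^Ie^J\,(t_Jc)\,c',\qquad t_J=\prod_{j\in J}t_j .
\]
Both $\Lambda$ and $C$ are subalgebras, and $\Lambda$ graded-commutes with $A$. Extend $d$ to an odd derivation of $B$ by $d(e^Ic)=(-1)^{|I|}e^I\,dc$. The element $\Theta=e^1+\dots+e^n$ satisfies $d\Theta=\Theta^2=0$, so
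\[
D=d-[\Theta,\cdot\,]
\]
is a derivation of degree $1$ with $D^2=0$. Explicitly, for $\lambda\in\Lambda$ and $c\in C$,
\begin{equation}\label{eq:D}
D(\lambda c)=(-1)^{|\lambda|}\lambda\,dc+\sum_i e^i\lambda\,(t_i-1)c .
\end{equation}
In particular $D$ vanishes on $\Lambda$ and equals $d$ on $A$. The algebra $B$ is torsion-free and supported in finitely many degrees.

\begin{lemma}\label{lem:B}
The inclusions of $(A,d)$ and $(\Lambda,0)$ into $(B,D)$ are quasi-isomorphisms. Moreover, $\xi-a=Dh$ for some $h\in B^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $B$ is the total complex of a bounded double complex $\Lambda^q\otimes C^p$. Its cohomology in the $p$-direction is $\Lambda$, concentrated in $p=0$, because $\widetilde X$ is contractible. This proves the claim for $\Lambda$.

In the $q$-direction we have the Koszul complex of the operators $t_i-1$ on $C^p$, and $C^p$ is a finite sum of copies of the group $\operatorname{Map}(\Z^n,\Z)$ of all functions on $\Z^n$. On this group $t_n-1$ is surjective, with kernel $\operatorname{Map}(\Z^{n-1},\Z)$. By induction on $n$, the cohomology of the Koszul complex consists of the invariants $A^p$, concentrated in $q=0$. This proves the claim for $A$.

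Let $\eta_i\in A^1$ be a cocycle representing the $i$th basis vector of $H^1(X)$. On $\widetilde X$ we can write $\eta_i=ds_i$, where $s_i(t_jv)-s_i(v)=\delta_{ij}$ for all vertices $v$. Then $(t_j-1)s_i=-\delta_{ij}$, so $Ds_i=\eta_i-e^i$. Hence the ring isomorphism $H^*(X)\cong H(B,D)\cong\Lambda$ is the given one, and it takes $[\xi]$ to $a$.
\end{proof}

\subsection{Transfer to the exterior algebra}
The cocycle $\xi$ is a twisting element of $(B,D)$. So is every odd $K\in\Lambda$, since $DK=K^2=0$. From now on $\delta$ is the operator \eqref{eq:delta} for $x=\xi$ and $y=K$.

\begin{lemma}\label{lem:transfer}
There exist $K\in\Lambda^3\oplus\Lambda^5\oplus\cdots$ and $g\in1+(B^2\oplus B^4\oplus\cdots)$ such that
\begin{equation}\label{eq:gauge}
\delta g=Dg+Kg-g\xi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Begin with $K=0$ and $g=1$, so that $\delta g=-\xi$. Suppose that the error $\delta g$ is nonzero and has lowest degree $p\ge3$, necessarily odd. Since $\delta^2=0$, its component of degree $p$ is a $D$-cocycle. By Lemma \ref{lem:B} this component equals $\lambda+Db$ with $\lambda\in\Lambda^p$ and $b\in B^{p-1}$. Replace $K$ by $K-\lambda$ and $g$ by $g-b$. The error changes by $-\lambda-Db$ and by terms of higher degree, so its lowest degree goes up. After finitely many steps it vanishes.
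\end{proof}

Fix such $K$ and $g$. As $g-1$ is nilpotent, $g$ is a gauge transformation from $\xi$ to $K$. Lemmas \ref{lem:perturb}, \ref{lem:gauge} and \ref{lem:B} give quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
(A,\,d+\xi)\hookrightarrow(B,\,D+\xi)\xrightarrow{\ g\ }(B,\,D+K)\hookleftarrow(\Lambda,\,K).
\end{equation}
It remains to identify $K$.

\subsection{The recursion}
The hypothesis $\xi\cup_1\xi=0$ has so far been used only through $\xi^2=0$. Its full strength enters in the next lemma.

\begin{lemma}\label{lem:xi}
There is an integer $r>0$ such that $r(\xi-a)$ is a $D_\xi$-boundary.
\end{lemma}

\begin{proof}
Consider the derivation $P$ of $C$ given by \eqref{eq:P}. It commutes with the $t_i$ because $\xi$ is invariant, so $P(\lambda c)=\lambda\,Pc$ extends it to a derivation of $B$. This extension kills $\Lambda$ and $\xi$, and therefore commutes with $[\Theta,\cdot\,]$ and with $[\xi,\cdot\,]$. Since $[\xi,\Lambda]=0$, Lemma \ref{lem:P} gives $PD-DP=[\xi,\cdot\,]$ on all of $B$. By induction,
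\[
P^kD=DP^k+k\,[\xi,\cdot\,]\,P^{k-1}\qquad(k\ge1).
\]
The operator $P$ raises degree, so it is nilpotent, and we conclude that $\exp(P)\,D=D_\xi\exp(P)$ on $B\otimes\mathbb Q$. Applying this to the element $h$ of Lemma \ref{lem:B} gives
\[
\xi-a=\exp(P)(\xi-a)=\exp(P)\,Dh=D_\xi\big(\exp(P)h\big).
\]
Now clear denominators.
\end{proof}

\begin{prop}\label{prop:K}
The element $K$ satisfies \eqref{eq:rec}.
\end{prop}

\begin{proof}
Write $\equiv$ for equality of $D_K$-cocycles modulo $D_K$-boundaries. This relation respects products, since $D_K$ is a derivation. The operator $[K,\cdot\,]$ vanishes on $\Lambda$, so by Lemmas \ref{lem:perturb} and \ref{lem:B} the inclusion $(\Lambda,0)\to(B,D_K)$ is a quasi-isomorphism. In particular, two elements of $\Lambda$ which are congruent are equal. By Lemma \ref{lem:gauge}, $(\delta b)g^{-1}\equiv0$ for every $b\in B$.

Let $N_i$ be the operator on $B$ that fixes $e^Ic$ if $i\in I$ and kills it otherwise. It counts occurrences of $e^i$, which is a grading of the algebra $B$, so it is an even derivation. It commutes with $d$, and $N_i\Theta=e^i$. Hence $N_iDg=DN_ig-e^ig+ge^i$. Also $N_i\xi=0$ and $N_iK=e^i\partial_iK$. Applying $N_i$ to \eqref{eq:gauge} therefore gives
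\[
\delta(N_ig)-e^i(1-\partial_iK)\,g+ge^i=0 .
\]
Multiplying on the right by $g^{-1}$, we get $ge^ig^{-1}\equiv e^i(1-\partial_iK)$. The factors $1-\partial_iK$ are central in $\Lambda$, so taking products yields
\begin{equation}\label{eq:conj-a}
g\,a\,g^{-1}\equiv\sum_Ia_I\,e^I\prod_{i\in I}(1-\partial_iK).
\end{equation}

Next let $N$ be the even derivation of $B$ that multiplies a homogeneous element by its total degree. Then $ND=DN+D$ and $N\xi=3\xi$. Applying $N-1$ to \eqref{eq:gauge} gives
\[
\delta(Ng)+(NK-K)\,g-2g\xi=0,
\]
and hence
\begin{equation}\label{eq:conj-xi}
2\,g\,\xi\,g^{-1}\equiv NK-K=2\sum_{m\ge1}m\,K_{2m+1}.
\end{equation}

Finally, Lemmas \ref{lem:xi} and \ref{lem:gauge} give $r\,g\xi g^{-1}\equiv r\,gag^{-1}$. By \eqref{eq:conj-a} and \eqref{eq:conj-xi}, the two sides of \eqref{eq:rec} become congruent after multiplication by $2r$. They lie in $\Lambda$, so these multiples are equal. Since $\Lambda$ is torsion-free, \eqref{eq:rec} follows.
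\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Propositions \ref{prop:K} and \ref{prop:rec} show that $K=\sum_{m\ge1}a^{\circ m}$. Now apply \eqref{eq:zigzag}.
\end{proof}

\section{Application to monopole Floer homology}\label{sec:HM}

Let $\mathbb T=H^1(Y;\mathbb R)/H^1(Y;\Z)$. Then $H^1(\mathbb T;\Z)$ is dual to $H^1(Y;\Z)$, so $H^*(\mathbb T;\Z)=\Lambda$. We use the following result of Kronheimer and Mrowka \cite[Sections 34.2, 34.3 and 35.1]{KM}. It is also the starting point of \cite{LME}, and we quote it in the simplicial form recorded at the beginning of Section 6 there.

\begin{theorem}[Kronheimer--Mrowka]\label{thm:KM}
Let $\mathfrak s$ be torsion. There are a finite $\Delta$-complex structure $X$ on $\mathbb T$ and a cocycle $\xi\in C^3(X)$ with the following properties.
\begin{enumerate}
\item The cocycle $\xi$ is pulled back along an order-preserving simplicial map from $X$ to a triangulated $3$-sphere, and $[\xi]=\pm\cup^3_Y$.
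\item As a relatively graded $\Z[U,U^{-1}]$-module, $\HMb_*(Y,\mathfrak s)$ is isomorphic to the homology of $C_*(X)\otimes\Z[U,U^{-1}]$ under the differential $\sigma\mapsto\partial\sigma+(\xi\cap\sigma)U^{-1}$.
\end{enumerate}
\end{theorem}

Our convention is that $\xi\cap{}$ is the transpose of left multiplication by $\xi$. Reversing all vertex orders converts the opposite convention into this one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\xi\cup_1\xi=0$. On any $5$-simplex $(v_0,\dots,v_5)$ of $X$, the map to the $3$-sphere collapses some edge $(v_k,v_{k+1})$. In each term of \eqref{eq:P} with $c=\xi$, this edge belongs to one of the two faces on which $\xi$ is evaluated, and $\xi$ vanishes on that face. So Theorem \ref{thm:torus} applies, with $a=[\xi]=\pm\cup^3_Y$.

The sign does not matter. Replacing $a$ by $-a$ multiplies $a^{\circ m}$ by $(-1)^m$. Let $\tau$ act on $\Lambda^p$ by $(-1)^{\lfloor p/2\rfloor}$. For $\lambda\in\Lambda^p$ we have
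\[
\tau(a^{\circ m}\lambda)=(-1)^p\,(-a)^{\circ m}\,\tau(\lambda).
\]
Thus, in each parity, $\tau$ identifies the kernels and the images of the two differentials. We conclude that
\begin{equation}\label{eq:final}
H\big(C^*(X),\,d+\xi\big)\cong H\Big(\Lambda,\ \sum_{m\ge1}(\cup^3_Y)^{\circ m}\Big).
\end{equation}

The complexes in \eqref{eq:final} consist of finitely generated free abelian groups. By the universal coefficient theorem, applied to the associated $2$-periodic complexes, their duals also have isomorphic $\Z/2$-graded homology. These duals are the complex of Theorem \ref{thm:KM} and the extended cup complex, each with $U$ set equal to $1$. As $U$ is invertible and has degree $-2$, setting $U=1$ is an equivalence from $\Z$-graded $\Z[U,U^{-1}]$-modules to $\Z/2$-graded abelian groups. Hence $\HMb_*(Y,\mathfrak s)\cong\HCb_*(Y)$ as relatively $\Z$-graded $\Z[U,U^{-1}]$-modules.
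\end{proof}

\begin{remark}
The other customary sign conventions for contraction multiply $\iota_{a^{\circ m}}$ by $(-1)^m$, by $-1$, or by both. The argument with $\tau$ shows that they give the same extended cup homology.
\end{remark}

\section{Further remarks}

The same $g$ and $K$ work for local coefficients. If $\Gamma$ is a module over the deck group, then $\Lambda\otimes C^*(\widetilde X;\Gamma)$, with the diagonal action of the $t_i$ and the differential \eqref{eq:D}, is a left dg-module over $B$. As in Lemma \ref{lem:B}, it contains $C^*(X;\Gamma)$ and $\Lambda\otimes\Gamma$ as quasi-isomorphic subcomplexes. Multiplication by $g$ then gives
\[
H\big(C^*(X;\Gamma),\,d+\xi\big)\cong H\Big(\Lambda\otimes\Gamma,\ \sum_ie^i(t_i-1)+\sum_{m\ge1}a^{\circ m}\Big),
\]
which is the cohomological counterpart of the computation in \cite[Section 5.4]{LME}.

Lin and Miller Eismeier also ask whether extended cup homology is always isomorphic to ordinary cup homology. Faulkner Valiente and Miller Eismeier \cite{FM} prove this for the product of a surface and a circle, and conjecture it in general. Our argument does not decide that question.

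\end{document}
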